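\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uhom}{\underline{\mathrm{Hom}}}
\newcommand{\pp}{\mathbin{\Box}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
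\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title{Operads, algebras and modules without cofibrant generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Spitzweck's $J$-semi model structures on operads and their algebras to symmetric monoidal model categories which are not cofibrantly generated. For operads, and for algebras over a cofibrant operad, we show that the acyclicity condition holds in every symmetric monoidal model category, so that only the existence of one factorization is at issue. In particular these structures exist over every accessible one. Under a closure condition on the fibrations, much weaker than cofibrant generation, we also obtain the relative structure on operads and the structure on algebras over a $\Sigma$-cofibrant operad. Finally we show that some hypothesis is needed, and that the existence of the structure on operads over all locally presentable base categories is equivalent to the weak Vop\v{e}nka principle.
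\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many constructions in topology and homological algebra start from a symmetric monoidal model category $\C$ and pass to objects of $\C$ equipped with operations. To do this in a homotopy invariant way one resolves first the operad and then its algebras, so one needs a homotopy theory for both. Building on work of Hovey \cite{Ho2} and Hinich \cite{Hi}, Spitzweck \cite[Theorems 3--6]{Sp} provided it for every cofibrantly generated $\C$. Operads form a $J$-semi model category over pointed symmetric sequences. Algebras form a $J$-semi model category if the operad is $\Sigma$-cofibrant, and one over $\C$ if it is cofibrant. Modules over suitable algebras form a model category.

These theorems have been refined in many ways, notably by Berger and Moerdijk \cite{BM}, Fresse \cite{Fr1}, White and Yau \cite{WY}, Pavlov and Scholbach \cite{PS} and Carmona \cite{Ca}. All of this work keeps the hypothesis of cofibrant generation. It excludes some of the oldest homotopy theories, such as spaces up to homotopy equivalence \cite{Ra} and complexes of abelian groups up to chain homotopy equivalence \cite{CH}. Factorizations in such settings were constructed by Barthel and Riehl \cite{BR}, after Cole \cite{Co1}. For accessible model categories the results of \cite{HKRS,GKR} reduce the transfer of a model structure to an acyclicity condition. For operads that condition is classically verified by analysing cell attachments. But without cofibrant generation the maps defined by lifting properties are not known to be retracts of cell complexes.

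Our first result is that acyclicity is automatic. In \emph{every} symmetric monoidal model category, a map of operads with cofibrant domain which lifts against all fibrations is a levelwise trivial cofibration. The analogous statement holds for algebras over a cofibrant operad. Hence the $J$-semi model structures on operads and on such algebras exist if and only if one kind of factorization exists (Theorems \ref{thm-op} and \ref{thm-alg1}). In particular they exist whenever $\C$ is accessible. The proof involves no trees and no description of pushouts.

Our second result replaces cofibrant generation by a \emph{chain condition}, which asks that fibrations be closed under colimits of suitable chains of trivial cofibrations. It holds in cofibrantly generated model categories and in the two examples above. Under this condition we obtain all four of Spitzweck's structures, including the relative one on operads and the one for $\Sigma$-cofibrant operads (Theorems \ref{thm-op} to \ref{thm-mod}). Here $J$-semi model categories are understood in the sense of his alternative definition.

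One would like to have no hypothesis on $\C$ at all. In Theorem \ref{thm-neg} we show that this is impossible, already for the free operad on one unary generator. We also settle the case in which the underlying category is locally presentable and nothing is assumed about the model structure. Operads form a $J$-semi model category over every such $\C$ if and only if the weak Vop\v{e}nka principle holds. The same is true for algebras over cofibrant operads.

The use of endomorphism operads of diagrams to move algebra structures along a factorization goes back to Rezk \cite{Re}; see also \cite{BM,Fr2}. Harper \cite{Ha} used it, for simplicial sets and chain complexes, to prove that cofibrant algebras over a cofibrant operad are cofibrant as objects. We apply it to an operad viewed as a free algebra over itself. The set theory we need is Wilson's \cite{Wi}. The link between the weak Vop\v{e}nka principle and weak reflections is due to Ad\'amek and Rosick\'y \cite{AR1}, and a homotopical counterpart is in \cite{CG}.

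One case remains open. If $\C$ is accessible, or locally presentable, but fails the chain condition, we cannot treat general $\Sigma$-cofibrant operads, nor the relative structure on operads. We also do not discuss Spitzweck's additional statements on left properness and the monoid axiom.

\section{Preliminaries}

We work in G\"odel--Bernays set theory with global choice, and categories are locally small. Model categories are bicomplete, but their factorizations need not be functorial. A symmetric monoidal model category is a closed symmetric monoidal category with a model structure satisfying the pushout product axiom; the unit axiom will play no role. Throughout, $\C$ is such a category, with unit $\one$ and initial object $0$. We write $f\pp g$ for the pushout product. For $g:K\to L$ and $p:E\to B$ we put
\[
\langle g,p\rangle:\ \uhom(L,E)\longrightarrow \uhom(K,E)\times_{\uhom(K,B)}\uhom(L,B).
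\]

As in \cite{LM}, an object $X$ is \emph{semicofibrant} if $X\otimes-$ preserves cofibrations and trivial cofibrations. Equivalently, $\uhom(X,-)$ preserves fibrations and trivial fibrations. The unit and all cofibrant objects are semicofibrant, and the class is closed under tensor products and retracts.

Let $i:X\to Y$ be a cofibration with $X$ semicofibrant. Then $Y$ is semicofibrant, because $Y\otimes g$ is a pushout of $X\otimes g$ followed by $i\pp g$. Moreover $i^{\otimes n}$ is a composite of maps $X^{\otimes a}\otimes i\otimes Y^{\otimes b}$. So it is a cofibration, and it is trivial if $i$ is.

Let $\D$ be a bicomplete category and $S$ a set. Let $U:\D\to\C^S$ be a functor which preserves filtered colimits and has a left adjoint $F$. We assume that $\D$ is locally presentable if $\C$ is. The categories of operads, algebras, modules and objects with a group action are all of this kind.

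A map of $\D$ is a \emph{weak equivalence} or a \emph{fibration} if its image under $U$ is one. It is a \emph{cofibration} if it has the left lifting property with respect to the trivial fibrations. It is \emph{anodyne} if it has that property with respect to all fibrations. A \emph{cell map} is a transfinite composition of pushouts of maps $Fi$, where $i$ is a cofibration of $\C^S$. If all these $i$ are trivial we speak of an \emph{anodyne cell map}.

\begin{defi}
Let $\G$ be a class of objects of $\D$ which contains the initial object, and the codomain of every cofibration with domain in $\G$. We call $\D$ a \emph{$J$-semi model category on $\G$} if the following hold.
\begin{enumerate}
\item Every map with domain in $\G$ factors as a cofibration followed by a trivial fibration, and as an anodyne map followed by a fibration.
\item Anodyne maps with domain in $\G$ are weak equivalences.
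\end{enumerate}
\end{defi}

By the retract argument, a trivial cofibration with domain in $\G$ is then anodyne. If $\G$ consists of the cofibrant objects we simply say that $\D$ is a \emph{$J$-semi model category}. If $\G$ consists of the objects which are cofibrant in an underlying model category, and cofibrations with domain in $\G$ are cofibrations there, we say that $\D$ is a $J$-semi model category \emph{over} that category. Apart from functoriality, these are the notions of \cite[Definition 1]{Sp} in the alternative form stated after that definition. If $\G$ contains all objects, $\D$ is a model category.

We shall consider three conditions on $\C$.

\begin{itemize}
\item[(Ch)] There is a limit ordinal $\lambda$ with the following property. Let $(W_\alpha)_{\alpha<\lambda}$ be a continuous chain of trivial cofibrations over an object $B$, such that each $W_{\alpha+1}\to B$ is a fibration. Then $\colim W_\alpha\to B$ is a fibration.
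\item[(Ac)] $\C$ is accessible, that is, it is locally presentable and both factorizations can be given by accessible functors.
\item[(WV)] $\C$ is locally presentable and the weak Vop\v{e}nka principle holds.
\end{itemize}

The weak Vop\v{e}nka principle states that $\Ord^\op$ has no full embedding into the category of graphs. It is a large cardinal axiom, consistent relative to a Woodin cardinal \cite{Wi}. We refer to (Ch) as the \emph{chain condition}.

\begin{ex}
Suppose the fibrations are characterized by lifting against a class of maps whose domains are $\kappa$-small relative to trivial cofibrations, for one fixed $\kappa$. Then (Ch) holds for any regular $\lambda>\kappa$. This covers all cofibrantly generated model categories \cite[Proposition 2.1.16]{Ho1}. Since (Ch) depends only on the class of fibrations, it passes to right Bousfield localizations and to the mixed model structures of \cite{Co2}.
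\end{ex}

\begin{ex}
Suppose a map $p$ is a fibration whenever some composite $pi$ is. Then (Ch) holds for every $\lambda$. This applies when the fibrations are the epimorphisms, or the degreewise split epimorphisms of complexes. So it applies to the Hurewicz model structure on complexes over a commutative ring \cite{BMR}.
\end{ex}

\begin{ex}
The Str{\o}m model structure on compactly generated spaces \cite[Section 17.1]{MP} satisfies (Ch) with $\lambda=\omega$. The argument is in the spirit of \cite{Co1,BR}.

Let $W_1\to W_2\to\cdots$ be closed cofibrations between Hurewicz fibrations over $B$, with colimit $W$. Put $N_n=W_n\times_BB^I$. The map $N_n\to N_{n+1}$ is a pullback of a closed cofibration along a fibration, so it is a closed cofibration \cite[Lemma 1.3.1]{MP}. Hence
\[
N_{n+1}\times\{0\}\,\cup\, N_n\times I\longrightarrow N_{n+1}\times I
\]
is a trivial cofibration. A path lifting function $N_n\times I\to W_n$ therefore extends to one for $W_{n+1}$. The space $W\times_BB^I$ is closed in $W\times B^I=\colim(W_n\times B^I)$, so it is the colimit of the $N_n$. Thus the lifting functions glue to one for $W$.
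\end{ex}

All our structures will be obtained from the following criterion.

\begin{thm}\label{thm-gen}
Let $\G$ be a class of objects of $\D$ which contains the initial object and is closed under retracts. Consider the condition
\begin{itemize}
\item[$(*)$] if $A\in\G$ and $A\to B$ is a cofibration (resp.\ anodyne), then $B\in\G$ and $UA\to UB$ is a cofibration (resp.\ a trivial cofibration).
\end{itemize}
\begin{enumerate}
\item If $(*)$ holds, then $\D$ is a $J$-semi model category on $\G$ if and only if every map with domain in $\G$ factors as an anodyne map followed by a fibration.
\item If $(*)$ holds and $\C$ satisfies {\rm(Ch)}, {\rm(Ac)} or {\rm(WV)}, then $\D$ is a $J$-semi model category on $\G$.
\item Under {\rm(Ch)}, condition $(*)$ follows from its special case for cell maps (resp.\ anodyne cell maps).
\end{enumerate}
\end{thm}

We need two lemmas. The second is proved in the Appendix.

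\begin{lem}\label{lem-cell}
Assume $(*)$ for cell maps (resp.\ anodyne cell maps). Let $A\to B$ be a map with $A\in\G$.
\begin{enumerate}
\item It factors as a cell map followed by a weak equivalence.
\item Under {\rm(Ch)} it factors as an anodyne cell map followed by a fibration.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) let $(\cL,\cR)$ be the cofibrations and trivial fibrations of $\C^S$, and put $\lambda=\omega$. For (2) let $(\cL,\cR)$ be the trivial cofibrations and fibrations, and take $\lambda$ from (Ch).

We define a continuous chain $(A_\alpha)_{\alpha\le\lambda}$ over $B$ with $A_0=A$, and write $X_\alpha=UA_\alpha$. Factor $X_\alpha\to UB$ as $X_\alpha\to Z_\alpha\to UB$ according to $(\cL,\cR)$, and put
\[
A_{\alpha+1}=A_\alpha\sqcup_{FX_\alpha}FZ_\alpha .
\]
By assumption $X_\alpha\to X_{\alpha+1}$ lies in $\cL$. By construction it factors over $UB$ through $Z_\alpha$.

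Next we define a continuous chain $(W_\alpha)$ over $UB$. It comes with maps $s_\alpha:X_\alpha\to W_\alpha$ and $r_\alpha:W_\alpha\to X_{\alpha+1}$, natural in $\alpha$, such that $r_\alpha s_\alpha$ is the transition map. Put $W_0=Z_0$. Given $W_\alpha$, factor the composite
\[
W_\alpha\sqcup_{X_\alpha}X_{\alpha+1}\xrightarrow{(r_\alpha,\id)}X_{\alpha+1}\longrightarrow Z_{\alpha+1}
\]
according to $(\cL,\cR)$, and call the middle object $W_{\alpha+1}$. This defines $s_{\alpha+1}$. Let $r_{\alpha+1}$ be the composite $W_{\alpha+1}\to Z_{\alpha+1}\to X_{\alpha+2}$. At a limit ordinal $\alpha$ take colimits. There the earlier maps $r_\beta$ give a retraction of $s_\alpha$, and $r_\alpha$ is this retraction followed by $X_\alpha\to X_{\alpha+1}$.

In particular $X_\lambda$ is a retract of $W_\lambda$ over $UB$. Each $W_\alpha\to W_{\alpha+1}$ lies in $\cL$, and the maps from $W_0$ and from each $W_{\alpha+1}$ to $UB$ lie in $\cR$.

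In case (1) the maps $W_n\to W_{n+1}$ are therefore trivial cofibrations, and so is $W_0\to W_\omega$. Hence $W_\omega\to UB$ is a weak equivalence. In case (2) the map $W_\lambda\to UB$ is a fibration by (Ch). In both cases the property passes to the retract $X_\lambda\to UB$.
\end{proof}

\begin{lem}\label{lem-wv}
Assume the weak Vop\v{e}nka principle. Let $\K$ be locally presentable, and let $\cR$ consist of the maps having the right lifting property with respect to some class of maps. Then every map of $\K$ factors as a map having the left lifting property with respect to $\cR$, followed by a map in $\cR$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
(1) Only sufficiency needs proof, and by $(*)$ only the first factorization is missing. Given $A\to B$ with $A\in\G$, Lemma \ref{lem-cell}(1) yields a cell map $A\to A'$ and a weak equivalence $A'\to B$. Factor the latter as an anodyne map $A'\to A''$ followed by a fibration. As $A'\in\G$, the map $A'\to A''$ is a weak equivalence. So $A''\to B$ is a trivial fibration.

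(2) Under (Ch) use Lemma \ref{lem-cell}(2). Under (Ac) use \cite[Theorem 2.6]{GKR}, which says that an accessible weak factorization system lifts along any right adjoint between locally presentable categories. Under (WV) apply Lemma \ref{lem-wv} to the fibrations of $\D$. These are the maps lifting against all $Fi$ with $i$ a trivial cofibration.

(3) By Lemma \ref{lem-cell} and the argument for (1), both factorizations exist with a cell map, resp.\ an anodyne cell map, as first factor. So a cofibration (resp.\ anodyne map) with domain in $\G$ is a retract of such a map with the same domain.
\end{proof}

\begin{rem}
Under (Ac) and (WV) both factorizations exist for all maps. They are functorial under (Ac), and also under (Ch) if those of $\C$ are.
\end{rem}

\section{Operads}

Operads have one colour and may have nullary operations. We denote their category by $\Op(\C)$. For a finite group $G$ let $\C[G]$ be the category of objects with $G$-action. Let $\C^\Sigma=\prod_n\C[\Sigma_n]$ be the category of symmetric sequences, with the Day product. Write $u$ for the sequence consisting of $\one$ in arity $1$, and $\C^{\Sigma,\bullet}$ for the category of sequences under $u$. The sequence underlying an operad $\cP$ is $\cP^\sharp$.

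\begin{prop}\label{prop-G}
Assume {\rm(Ch)}, {\rm(Ac)} or {\rm(WV)}. Then $\C[G]$ is a model category, and the following hold.
\begin{enumerate}
\item Induction and restriction along a subgroup inclusion preserve cofibrations and trivial cofibrations.
\item If $f$ is a cofibration in $\C[G]$ and $g$ is one in $\C[H]$, then $f\pp g$ is a cofibration in $\C[G\times H]$. It is trivial if $f$ or $g$ is.
\item If $Y$ is cofibrant in $\C[G\times H]$ and the $H$-map $g$ is a (trivial) cofibration in $\C$, then $Y\otimes_Hg$ is a (trivial) cofibration in $\C[G]$.
\end{enumerate}
Consequently $\C^\Sigma$ is a symmetric monoidal model category in which $u$ is semicofibrant. It satisfies {\rm(Ch)} if $\C$ does.
\end{prop}

\begin{proof}
Restriction preserves (trivial) fibrations. So does coinduction, being a product on underlying objects. Coinduction from the trivial subgroup gives $(*)$ for the class of all objects, so Theorem \ref{thm-gen} provides the model structure. Statement (1) follows by adjunction.

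For (2) let $p$ be a fibration in $\C[G\times H]$, and put $q=\langle g,p\rangle^H$. A cofibration $i$ of $\C$ lifts against $q$ if and only if $g$ lifts $H$-equivariantly against $\langle i,p\rangle$. The latter is a fibration, trivial if $i$ or $p$ is. Hence $q$ is a fibration, trivial if $g$ or $p$ is. Now $f\pp g$ lifts against $p$ if and only if $f$ lifts against $q$. This happens whenever one of $f,g,p$ is trivial.

For (3) let $p$ be a fibration in $\C[G]$, and let $g$ or $p$ be trivial. Lifting $Y\otimes_Hg$ against $p$ amounts to lifting $0\to Y$ equivariantly against the trivial fibration $\langle g,p\rangle$.

The Day product is a coproduct of induced tensor products, and $u\otimes-$ is an induction functor. So the statements on $\C^\Sigma$ follow from (1) and (2).
\end{proof}

Our theorem on operads is the following.

\begin{thm}\label{thm-op}
\begin{enumerate}
\item For every $\C$, a cofibration (resp.\ anodyne map) of operads with cofibrant domain is a levelwise cofibration (resp.\ trivial cofibration). Hence $\Op(\C)$ is a $J$-semi model category if and only if every map with cofibrant domain factors as an anodyne map followed by a fibration.
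\item Under {\rm(Ch)}, {\rm(Ac)} or {\rm(WV)}, $\Op(\C)$ is a $J$-semi model category. Cofibrant operads are cofibrant in $\C^{\Sigma,\bullet}$, and cofibrations between them are cofibrations there.
\item Under {\rm(Ch)}, $\Op(\C)$ is a $J$-semi model category over $\C^{\Sigma,\bullet}$.
\end{enumerate}
\end{thm}

We deduce it from statements about algebras which hold for every $\C$. Write $\Alg(\cO)$ for the category of $\cO$-algebras and $F_\cO$ for the free algebra functor. A map $f:\cO\to\cO'$ gives a restriction functor $f^*$ with left adjoint $f_!$.

A diagram $X$ in $\C$ has an endomorphism operad
\[
\End_X(n)=\int_d\uhom(X_d^{\otimes n},X_d).
\]
A map $\cO\to\End_X$ is the same as a lift of $X$ to a diagram of $\cO$-algebras.

\begin{lem}\label{lem-transfer}
Let $\cO$ be cofibrant and $A\to B$ a map of $\cO$-algebras. Let $A\xrightarrow{i}Z\xrightarrow{p}B$ be a factorization of it in $\C$. Assume either that all $i^{\otimes n}$ are cofibrations and $p$ is a trivial fibration, or that all $i^{\otimes n}$ are trivial cofibrations and $p$ is a fibration. Then $Z$ has an $\cO$-algebra structure for which $i$ and $p$ are algebra maps.
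\end{lem}

\begin{proof}
In arity $n$ the map $\End_{A\to Z\to B}\to\End_{A\to B}$ is a pullback of $\langle i^{\otimes n},p\rangle$. So it is a trivial fibration of operads, and $\cO\to\End_{A\to B}$ lifts along it.
\end{proof}

\begin{lem}\label{lem-retract}
Let $f:\cO\to\cO'$ be a cofibration (resp.\ anodyne map) of operads and $A$ an $\cO$-algebra. Suppose the unit $\eta:A\to f^*f_!A$ factors in $\Alg(\cO)$ as
\[
A\xrightarrow{i}Z\xrightarrow{p}f^*f_!A,
\]
where $Z$ is semicofibrant in $\C$ and $p$ is a trivial fibration (resp.\ a fibration). Then $\eta$ is a retract of $i$.
\end{lem}

\begin{proof}
In arity $n$ the map $\End_p\to\End_{f_!A}$ is a pullback of $\uhom(Z^{\otimes n},p)$. So it is a trivial fibration (resp.\ a fibration). The given structures define compatible maps $\cO\to\End_p$ and $\cO'\to\End_{f_!A}$, and lifting gives $\cO'\to\End_p$. Thus the $\cO$-algebra structure on $Z$ extends to an $\cO'$-algebra structure for which $p$ is an algebra map.

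Let $s:f_!A\to Z$ be adjoint to $i$. Then $s\eta=i$. The composite $ps$ is adjoint to $pi=\eta$, so it is the identity.
\end{proof}

\begin{prop}\label{prop-key}
Let $\cO$ be cofibrant, and let $A$ be an $\cO$-algebra which is semicofibrant in $\C$.
\begin{enumerate}
\item Every cofibration (resp.\ anodyne map) $A\to B$ of $\cO$-algebras is a cofibration (resp.\ trivial cofibration) in $\C$.
\item For every cofibration (resp.\ anodyne map) $f:\cO\to\cO'$, the unit $A\to f^*f_!A$ is a cofibration (resp.\ trivial cofibration) in $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
Factor the map in $\C$ as a cofibration $i:A\to Z$ followed by a trivial fibration (resp.\ as a trivial cofibration followed by a fibration). Since $A$ is semicofibrant, so is $Z$, and Lemma \ref{lem-transfer} makes this a factorization in $\Alg(\cO)$. The map is then a retract of $i$. In (1) this is the retract argument, and in (2) it is Lemma \ref{lem-retract}.
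\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-op}, parts (1) and (2)]
Let $\E$ be the category of families $X(T)$ of objects of $\C$, indexed by the finite subsets $T\subset\N$. Give it the product model structure and the tensor product
\[
(X\otimes Y)(T)=\coprod_{T=T'\sqcup T''}X(T')\otimes Y(T'').
\]
This is a symmetric monoidal model category. Its internal Hom is
\[
\uhom(X,Y)(T)=\prod_{T'\cap T=\emptyset}\uhom\bigl(X(T'),Y(T\cup T')\bigr).
\]
We regard $\C$ as the subcategory of families concentrated at $\emptyset$. The right adjoint of this inclusion is evaluation at $\emptyset$, which is symmetric monoidal and preserves (trivial) fibrations. So cofibrations and anodyne maps of $\Op(\C)$ remain such in $\Op(\E)$.

Let $v\in\E$ have the value $\one$ on singletons and $0$ elsewhere. It is semicofibrant, since $(v\otimes X)(T)=\coprod_{t\in T}X(T\setminus\{t\})$. The object $v^{\otimes n}(T)$ is a coproduct of copies of $\one$ indexed by the bijections $\{1,\dots,n\}\to T$. Hence
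\[
F_\cP(v)(T)\cong\cP(|T|),
\]
naturally in $\cP\in\Op(\C)$.

Let $\cP$ be cofibrant. Apply Proposition \ref{prop-key}(2) in $\E$ to the map from the initial operad to $\cP$ and to the algebra $v$. It shows that $v\to F_\cP(v)$ is a cofibration, so $F_\cP(v)$ is semicofibrant.

Now let $f:\cP\to\cQ$ be a cofibration (resp.\ anodyne), and apply the proposition to $f$ and $F_\cP(v)$. It shows that
\[
F_\cP(v)\longrightarrow f_!F_\cP(v)=F_\cQ(v)
\]
is a cofibration (resp.\ trivial cofibration) in $\E$. This is the first claim of (1). It is also condition $(*)$ for the class of cofibrant operads. So Theorem \ref{thm-gen} gives the rest of (1) and the first claim of (2).

Under any of the three conditions we may repeat the argument with $(\C^\Sigma,u)$ in place of $(\E,v)$, by Proposition \ref{prop-G}. There $F_\cP(u)=\cP^\sharp$, which gives the remaining claims of (2).
\end{proof}

Part (3) will be proved at the end of the next section.

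\section{Algebras}

We begin with cofibrant operads.

\begin{thm}\label{thm-alg1}
Let $\cO$ be a cofibrant operad.
\begin{enumerate}
\item For every $\C$, the category $\Alg(\cO)$ is a $J$-semi model category over $\C$ if and only if every map whose domain is cofibrant in $\C$ factors as an anodyne map followed by a fibration.
\item Under {\rm(Ch)}, {\rm(Ac)} or {\rm(WV)} it is a $J$-semi model category over $\C$, and also one on the class of algebras which are semicofibrant in $\C$. In particular it is a model category if all objects of $\C$ are cofibrant.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{prop-key}(2) to the map from the initial operad to $\cO$ and to the object $0$. It shows that the initial algebra $\cO(0)$ is cofibrant in $\C$. Proposition \ref{prop-key}(1) gives $(*)$ both for the algebras which are cofibrant in $\C$ and for those which are semicofibrant. Now use Theorem \ref{thm-gen}.
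\end{proof}

To treat more general operads we use the enveloping operad $\cO_A$ of an algebra $A$; see \cite{Fr1,WY}. The following facts hold in any bicomplete closed symmetric monoidal category. We have $\cO_A(0)=A$, and the functors $A\mapsto\cO_A(m)$ preserve filtered colimits. For a free algebra,
\begin{equation}\label{eq-free}
\cO_{F_\cO X}(m)=\coprod_{k\ge0}\cO(m+k)\otimes_{\Sigma_k}X^{\otimes k}.
\end{equation}
Finally, let $A\to A'$ be a pushout of $F_\cO(i)$. Then $\cO_A(m)\to\cO_{A'}(m)$ is a countable composition in $\C[\Sigma_m]$ of pushouts of the maps
\begin{equation}\label{eq-filt}
\cO_A(m+t)\otimes_{\Sigma_t}i^{\Box t},\qquad t\ge1.
\end{equation}
This is the filtration of Elmendorf and Mandell \cite{EM}, in the form given in \cite[Propositions 4.3.17 and 5.3.2]{WY}.

Under (Ch), call an operad $\cO$ \emph{$\Sigma$-semicofibrant} if $\cO(1)$ is semicofibrant and $\cO(n)$ is cofibrant in $\C[\Sigma_n]$ for all $n\ge2$. Operads which are cofibrant in $\C^\Sigma$ or in $\C^{\Sigma,\bullet}$ have this property.

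\begin{thm}\label{thm-alg2}
Assume {\rm(Ch)} and let $\cO$ be $\Sigma$-semicofibrant. Let $\G$ be the class of algebras $A$ for which $\cO_A$ is $\Sigma$-semicofibrant. Then $\Alg(\cO)$ is a $J$-semi model category on $\G$, and in particular a $J$-semi model category. A cofibration (resp.\ anodyne map) with domain in $\G$ is a cofibration (resp.\ trivial cofibration) in $\C$.
\end{thm}

\begin{proof}
The class $\G$ is closed under retracts. It contains the initial algebra by \eqref{eq-free}. Let $A\in\G$ and let $i$ be a (trivial) cofibration of $\C$. Then the maps \eqref{eq-filt} are (trivial) cofibrations in $\C[\Sigma_m]$. For $m+t\ge2$ this follows from Proposition \ref{prop-G}(1) and (3). The remaining map is $\cO_A(1)\otimes i$, and $\cO_A(1)$ is semicofibrant.

So for a pushout $A\to A'$ of $F_\cO(i)$, every $\cO_A(m)\to\cO_{A'}(m)$ is a (trivial) cofibration, and $A'\in\G$. By transfinite induction the same holds for every (anodyne) cell map with domain $A$. Taking $m=0$ we obtain $(*)$ for these maps. Theorem \ref{thm-gen}(3) and (2) finish the proof.
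\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-op}, part (3)]
Let $\cP$ be cofibrant in $\C^{\Sigma,\bullet}$, and let $f:\cP\to\cQ$ be a cofibration (resp.\ anodyne). We work in $\C^\Sigma$, which satisfies (Ch). We regard $\cP$ and $\cQ$ as operads in $\C^\Sigma$ whose entries are concentrated in degree $0$. There $\cP$ is $\Sigma$-semicofibrant, and $f$ is still a cofibration (resp.\ anodyne).

Put $A=F_\cP(u)=\cP^\sharp$. By \eqref{eq-free}, $\cP_A(m)$ is the symmetric sequence $k\mapsto\cP(m+k)$, with the restricted action of $\Sigma_m\times\Sigma_k$. For $m\ge2$ it is cofibrant in $\C^\Sigma[\Sigma_m]$, by Proposition \ref{prop-G}(1). For $m=1$ it receives a cofibration from the unit of $\C^\Sigma$, so it is semicofibrant. Thus $A$ belongs to the class $\G$ of Theorem \ref{thm-alg2}.

By that theorem, the unit $A\to f^*f_!A=\cQ^\sharp$ factors in $\cP$-algebras as a map $i:A\to Z$ followed by a trivial fibration (resp.\ a fibration), where $i$ is a cofibration (resp.\ trivial cofibration) in $\C^\Sigma$. The composite $u\to A\to Z$ is a cofibration, so $Z$ is semicofibrant. By Lemma \ref{lem-retract}, $f^\sharp$ is a retract of $i$.

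Hence $f^\sharp$ is a cofibration (resp.\ trivial cofibration) in $\C^\Sigma$. This gives $(*)$ for the class of operads which are cofibrant in $\C^{\Sigma,\bullet}$, and Theorem \ref{thm-gen}(2) applies.
\end{proof}

\section{Modules}

The modules over an $\cO$-algebra $A$ are the left modules over the monoid $\cO_A(1)$.

\begin{thm}\label{thm-mod}
Assume {\rm(Ch)}, {\rm(Ac)} or {\rm(WV)}. The following are model categories, and their cofibrations are cofibrations in $\C$:
\begin{enumerate}
\item the modules over a monoid $R$ which is semicofibrant in $\C$;
\item the modules over an $\cO$-algebra $A$ which is semicofibrant in $\C$, where $\cO$ is cofibrant.
\end{enumerate}
Under {\rm(Ch)}, case (1) includes the modules over a cofibrant algebra over any $\Sigma$-semicofibrant operad.
\end{thm}

\begin{proof}
By Theorem \ref{thm-gen} it suffices to check $(*)$ for the class of all modules. In (1) the forgetful functor has the right adjoint $\uhom(R,-)$, which preserves (trivial) fibrations. This gives $(*)$.

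For (2) make $\C\times\C$ into a symmetric monoidal model category by
\[
(X,M)\otimes(Y,N)=(X\otimes Y,\ X\otimes N\sqcup M\otimes Y).
\]
The operad $(\cO,0)$ is cofibrant there. Its algebras are the pairs consisting of an $\cO$-algebra and a module over it.

Let $M\to N$ be a cofibration (resp.\ anodyne map) of $A$-modules. Factor it in $\C$ as a cofibration (resp.\ trivial cofibration) $i:M\to Z$ followed by a trivial fibration (resp.\ a fibration). The $n$-th tensor power of $(\id_A,i)$ is the identity in the first coordinate. In the second it is a coproduct of $n$ copies of $A^{\otimes(n-1)}\otimes i$. So Lemma \ref{lem-transfer} applies to
\[
(A,M)\to(A,Z)\to(A,N)
\]
and makes this a factorization of $A$-modules. Hence $M\to N$ is a retract of $i$.

The last statement follows from Theorem \ref{thm-alg2}.
\end{proof}

This also extends Hovey's theorem on monoids \cite[Theorem 3.3]{Ho2}.

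\begin{cor}
Under {\rm(Ch)}, {\rm(Ac)} or {\rm(WV)}, the category $\Ass(\C)$ of monoids is a $J$-semi model category on the class of monoids which are semicofibrant in $\C$.
\end{cor}

\begin{proof}
View monoids as operads concentrated in arity $1$. This functor is left adjoint to $\cP\mapsto\cP(1)$, so it preserves cofibrations and anodyne maps. Let $f:R\to R'$ be such a map with $R$ semicofibrant. Then $f$ is the unit $R\to f^*f_!R$ at the $R$-module $R$. Factor it in $R$-modules by Theorem \ref{thm-mod}(1) and apply Lemma \ref{lem-retract}. This gives $(*)$.
\end{proof}

\section{Functoriality}

Spitzweck defines the derived category of algebras over an arbitrary operad by means of a cofibrant replacement of the operad. By the next statement this definition remains independent of the choice.

\begin{prop}
Assume {\rm(Ch)}, {\rm(Ac)} or {\rm(WV)}. A weak equivalence $f:\cO\to\cO'$ between cofibrant operads induces an equivalence
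\[
f^*:\mathrm{Ho}\,\Alg(\cO')\longrightarrow\mathrm{Ho}\,\Alg(\cO).
\]
\end{prop}

\begin{proof}
Suppose first that $f$ is anodyne. By Proposition \ref{prop-key}(2), the unit of the Quillen adjunction $(f_!,f^*)$ is a weak equivalence on cofibrant algebras. Since $f^*$ preserves and reflects weak equivalences, the derived adjunction is an equivalence.

In general, factor $(f,\id):\cO\sqcup\cO'\to\cO'$ as a cofibration $(i,k)$ followed by a trivial fibration $q$. Both $i$ and $k$ are trivial cofibrations with cofibrant domain, hence anodyne. From $qk=\id$ we see that $q^*$ is an equivalence. From $qi=f$ we see that $f^*$ is one.
\end{proof}

\section{Counterexamples}

By Theorems \ref{thm-op}(1) and \ref{thm-alg1}(1), the only thing that can go wrong is the existence of a factorization. We now show that it does go wrong. As before, the fibrations and weak equivalences of operads and algebras are the underlying ones.

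\begin{thm}\label{thm-neg}
There is a symmetric monoidal model category $\C$, with functorial factorizations and cofibrant unit, and a cofibrant operad $\cO$ in $\C$, such that neither $\Op(\C)$ nor $\Alg(\cO)$ is a $J$-semi model category. If the weak Vop\v{e}nka principle fails, $\C$ can be chosen locally presentable. Hence the following are equivalent.
\begin{enumerate}
\item The weak Vop\v{e}nka principle holds.
\item $\Op(\C)$ is a $J$-semi model category for every locally presentable symmetric monoidal model category $\C$.
\item $\Alg(\cO)$ is a $J$-semi model category for every such $\C$ and every cofibrant operad $\cO$ in $\C$.
\end{enumerate}
\end{thm}

Let $\Lambda$ be a bicomplete category with a functor $\Ord^\op\to\Lambda$, $\alpha\mapsto G_\alpha$, such that there is no map $G_\alpha\to G_\beta$ for $\alpha<\beta$. We can always take $\Lambda=(\Ord\cup\{\infty\})^\op$ and $G_\alpha=\alpha$. If the weak Vop\v{e}nka principle fails, we can take the category of graphs.

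An object of $\Fam(\Lambda)$ is a set $A$ in which each element $a$ has a label $A_a\in\Lambda$. A map $h:A\to A'$ is a function together with maps $A_a\to A'_{h(a)}$. The \emph{rank} $\rho(a)$ is the least $\alpha$ for which there is a map $G_\alpha\to A_a$, and is $\infty$ if there is none. So $\rho(a)\le\alpha$ if and only if there is a map $G_\alpha\to A_a$. Maps do not increase ranks, and an element with label $G_\alpha$ has rank $\alpha$.

Let $\M$ be the category of triples $X=(A,B,\lhd)$, where $A,B\in\Fam(\Lambda)$ and $\lhd$ is a relation between the sets $A$ and $B$. Maps are required to preserve $\lhd$.

The category $\Fam(\Lambda)$ is bicomplete, being bifibred over $\Set$ with fibres the powers of $\Lambda$. Limits and colimits in $\M$ are formed on $A$ and $B$, with the largest, resp.\ smallest, compatible relation. If $\Lambda$ is the category of graphs, a labelled set is a graph with a function to a set which is constant along edges. Then $\M$ is the category of models of a many-sorted universal Horn theory, so it is locally presentable.

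Call $X$ \emph{full} if
\begin{itemize}
\item[(a)] $A$ has an element of rank $0$, and
\item[(b)] for each ordinal $\alpha$ there is $b\in B$ with $\rho(b)\le\alpha$, such that $a\lhd b$ for all $a\in A$ with $\rho(a)<\alpha$.
\end{itemize}
Let $\cL$ be the class of maps along which every map to a full object extends. Let $\cR$ be the class of maps having the right lifting property with respect to $\cL$. Finally put
\[
\Phi(A,B,\lhd)=(B,\emptyset,\emptyset).
\]

\begin{lem}\label{lem-M}
The pair $(\cL,\cR)$ is a weak factorization system on $\M$ with functorial factorizations. The map from $X$ to the terminal object lies in $\cR$ if and only if $X$ is full. The functor $\Phi$ has a right adjoint $\Psi$ and preserves $\cL$.
\end{lem}

\begin{proof}
We enlarge $X$ to an object $RX$. First adjoin to $A$ an element with label $G_0$, and call the result $A'$. For each subset $T\subset A'$ whose elements have ordinal rank, put
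\[
\alpha(T)=\sup\{\rho(a)+1:a\in T\}.
\]
Adjoin to $B$ an element $b_T$ with label $G_{\alpha(T)}$, and declare $a\lhd b_T$ for $a\in T$.

Then $RX$ is full: for (b) take $T=\{a:\rho(a)<\alpha\}$. A map from $X$ to a full object extends to $RX$, by using (a) for the new element of $A'$ and (b) with $\alpha=\alpha(T)$ for $b_T$. The construction is functorial. A map $h$ sends $b_T$ to $b_{h(T)}$, using the map $G_{\alpha(T)}\to G_{\alpha(h(T))}$.

Now any map $X\to Y$ factors as $X\to RX\times Y\to Y$; this device is taken from \cite{AHRT}. The first map lies in $\cL$ because $X\to RX$ does. The second is a pullback of the map from $RX$ to the terminal object, so it lies in $\cR$. As $\cL$ is defined by a left lifting property, $(\cL,\cR)$ is a weak factorization system.

If the map from $X$ to the terminal object lies in $\cR$, then $X$ is a retract of $RX$. A retract of a full object is full, since the retraction carries witnesses for (a) and (b) to witnesses. The converse holds by the definition of $\cL$.

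The right adjoint of $\Phi$ is $\Psi(A,B,\lhd)=(*,A,{*}\times A)$, where $*$ is the terminal labelled set. It preserves full objects, because an element of $A$ of rank $0$ witnesses (b) for every $\alpha$. Hence $\Phi$ preserves $\cL$.
\end{proof}

A \emph{$\Phi$-algebra} is an object $X$ with a map $\Phi X\to X$, that is, with a map $t:B\to A$ of labelled sets. For an ordinal $\gamma$ let $E_\gamma$ be the following $\Phi$-algebra. Both $A$ and $B$ are the set of ordinals $\delta\le\gamma$, and $\delta$ has the label $G_\delta$. The map $t$ is the identity, and $a\lhd b$ means that $a<b$ or $b=\gamma$. It is full, with $b=\min(\alpha,\gamma)$ in (b).

\begin{lem}\label{lem-big}
No full $\Phi$-algebra admits a map of $\Phi$-algebras to every $E_\gamma$.
\end{lem}

\begin{proof}
Let $(A,B,\lhd,t)$ be full, and let $h$ be a map from it to $E_\gamma$. For $\alpha<\gamma$ choose $b_\alpha\in B$ as in (b). We show by induction that $h(b_\alpha)=\alpha$.

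Since $\rho(b_\alpha)\le\alpha$, we have $h(b_\alpha)\le\alpha<\gamma$. For $\beta<\alpha$ the element $t(b_\beta)$ has rank at most $\beta$, so $t(b_\beta)\lhd b_\alpha$. Applying $h$ gives $\beta\lhd h(b_\alpha)$, that is, $\beta<h(b_\alpha)$. Hence $h(b_\alpha)=\alpha$.

So $B$ has at least $|\gamma|$ elements. This cannot hold for all $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-neg}]
The symmetric monoidal category $\Set^\N$ of graded sets acts on $\M$ by
\[
S\cdot X=\coprod_n\coprod_{s\in S_n}\Phi^nX .
\]
Let $\C=\Set^\N\times\M$ be the square zero extension, with
\[
(S,X)\otimes(T,Y)=(S\otimes T,\ S\cdot Y\sqcup T\cdot X).
\]
The second coordinate of a product of objects $(S_i,X_i)$ is $\coprod_i(\bigotimes_{j\ne i}S_j)\cdot X_i$, which gives the associativity and symmetry constraints. The product is closed. The first coordinate of $\uhom((S,X),(T,Y))$ is the degreewise product of $\uhom(S,T)$ with the graded set $n\mapsto\M(\Phi^nX,Y)$. The second is $\prod_n\prod_{s\in S_n}\Psi^nY$.

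Let all maps be weak equivalences. Let the cofibrations be the pairs of an injection and a map in $\cL$, and the fibrations the pairs of a surjection and a map in $\cR$. By Lemma \ref{lem-M} this is a model structure with functorial factorizations. Its unit is cofibrant, and $\C$ is locally presentable if $\M$ is.

Consider the pushout product of two cofibrations. Its first coordinate is an injection. Its second coordinate is a coproduct of identities and of maps $\Phi^ni$ with $i\in\cL$, because an injection of graded sets is a coproduct inclusion. So it is a cofibration.

Let $\varepsilon=(\{*\},\emptyset)$, with $*$ in degree $1$, and let $\cO$ be the free operad on the unary generator $\varepsilon$. It is cofibrant because $\varepsilon$ is. An $\cO$-algebra is a graded set with an endomorphism of degree $1$, together with a $\Phi$-algebra. Let $N$ be the terminal graded set. Then each $(N,E_\gamma)$ is a fibrant $\cO$-algebra.

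Suppose $\Alg(\cO)$ were a $J$-semi model category. The initial algebra would have an anodyne map to a fibrant algebra, and this algebra would map to every $(N,E_\gamma)$. That contradicts Lemma \ref{lem-big}.

For operads, note that $\cO$ is the monoid $(N,\emptyset)$ placed in arity $1$. The $\Phi$-algebra structure makes $E_\gamma$ a module over the commutative monoid $N$, so $(N,E_\gamma)$ is a monoid under $(N,\emptyset)$. Let $\cP_\gamma$ be this monoid and $\cQ$ the terminal monoid, both viewed as operads concentrated in arity $1$. Then $\cP_\gamma\to\cQ$ is a fibration.

Suppose $\cO\to\cQ$ factored as an anodyne map $\cO\to\cP$ followed by a fibration. Then there would be maps $\cP\to\cP_\gamma$ under $\cO$ for all $\gamma$. The object $\cP(1)$ is fibrant, and left multiplication by $\varepsilon$ makes it an $\cO$-algebra. Its second coordinate would again contradict Lemma \ref{lem-big}. So $\Op(\C)$ is not a $J$-semi model category.

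This proves the first two assertions, and shows that each of (2) and (3) implies (1). The converse implications are Theorems \ref{thm-op}(2) and \ref{thm-alg1}(2).
\end{proof}

\begin{rem}
The homotopy category of this example is trivial, but that is not essential. For any symmetric monoidal model category $\C'$, the product $\C\times\C'$ is Quillen equivalent to $\C'$ and is again a counterexample.
\end{rem}

\section{Appendix}

We prove Lemma \ref{lem-wv}. By \cite[Theorem 1.6 and the remark after Definition 1.3]{Wi}, the weak Vop\v{e}nka principle implies the following. For every class $C$ there is a cardinal $\kappa$ such that, for every successor ordinal $\beta$, there is an elementary embedding $j:V\to M$ into a transitive class, with critical point $\kappa$ and with
\[
j(\kappa)>\beta,\qquad V_\beta\subset M,\qquad j(C)\cap V_\beta=C\cap V_\beta .
\]
We adapt the argument by which Wilson derives the semi-weak Vop\v{e}nka principle from this statement.

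\begin{proof}[Proof of Lemma \ref{lem-wv}]
Fix $X\to B$, and let $\K'$ be the category of its factorizations $X\to Z\to B$. It is locally presentable. So we may regard it as a full subcategory, closed under limits, of the presheaves on a small category $\cA$ \cite[1.46 and 1.57]{AR2}.

Suppose that no factorization has the required form. Let $Z\in\K'$ with $Z\to B$ in $\cR$. Then some lifting problem of $X\to Z$ against a map in $\cR$ has no solution. Pulling that map back to $Z$, we get a map $E\to Z$ of $\K'$ which lies in $\cR$ and has no section in $\K'$.

The class $\cR$ is closed under composition and under limits of towers. So we can build a tower $(Z_\alpha)_{\alpha\in\Ord}$ in $\K'$ with the following properties. We have $Z_0=B$, each $Z_\alpha\to B$ lies in $\cR$, no $Z_{\alpha+1}\to Z_\alpha$ has a section, and $Z_\alpha=\lim_{\delta<\alpha}Z_\delta$ at limit ordinals. Write $\pi_{\alpha,\delta}:Z_\alpha\to Z_\delta$ for the transition maps.

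Let $C$ be the class function which assigns to $\alpha$ the pair consisting of $\cA$ and the tower up to stage $\alpha$. Take $\kappa$ as above. Take $\beta$ so large that $V_\beta$ contains $(\alpha,C(\alpha))$ for all $\alpha\le\kappa+1$, and take the corresponding $j$. Then $j(\cA)=\cA$, and $j(C)$ describes a tower $(Z'_\alpha,\pi')$ of presheaves on $\cA$ which agrees with ours up to stage $\kappa+1$. In particular $j(Z_\alpha)=Z'_\alpha=Z_\alpha$ for $\alpha<\kappa$.

If a set in $V_\beta$ is fixed by $j$, then so is its rank. That rank is smaller than $j(\kappa)$, hence smaller than $\kappa$. So $\cA$ and the $Z_\alpha$ with $\alpha<\kappa$ lie in $V_\kappa$, and $j$ fixes them elementwise. It follows that $j$ restricts to a map of presheaves $Z_\kappa\to j(Z_\kappa)=Z'_{j(\kappa)}$. Define
\[
s:Z_\kappa\to Z'_{\kappa+1}=Z_{\kappa+1},\qquad s(z)=\pi'_{j(\kappa),\kappa+1}(j(z)).
\]
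For $\alpha<\kappa$ we have
\[
\pi_{\kappa+1,\alpha}(s(z))=\pi'_{j(\kappa),\alpha}(j(z))=j(\pi_{\kappa,\alpha}(z))=\pi_{\kappa,\alpha}(z).
\]
Since $Z_\kappa$ is the limit of these $Z_\alpha$, the map $s$ is a section of $Z_{\kappa+1}\to Z_\kappa$. It is a map of $\K'$ because $\K'$ is a full subcategory. This is a contradiction.
\end{proof}

\end{document}
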